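\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tE}{\tilde{E}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A Bailey tree for spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the integral Bailey lemma to every quotient of $S^3$ by a freely
acting finite subgroup of $U(2)$, for every root system $A_{N-1}$. This
covers all lens spaces and the space forms with non-abelian fundamental
group. The lemma rests on a new elliptic beta integral, taken over the
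unitary representations of the fundamental group of a Hopf surface.
\end{abstract}

\maketitle

An exactly computable integral with enough free parameters can be iterated,
and it then produces infinitely many transformation formulas. Spiridonov
\cite{S-tree} organized this procedure into a Bailey tree, built from two
lemmas which follow from his elliptic beta integral \cite{S-beta}. The first
lemma was later recognized as an operator star-triangle relation \cite{DS}.
Its versions on root systems were found in \cite{SW}, see also \cite{BS}.
For $A_n$ they use an integral conjectured in \cite{S-theta} and proved in
\cite{R}, \cite{S-short}. Another multivariate extension is Rains' braid
relation for the interpolation kernel \cite{R-kernel}.

These integrals are supersymmetric indices on $S^3\times S^1$ \cite{DO}, so
it is natural to replace $S^3$ by a quotient $S^3/H$. Suppose that $H$ is
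generated by $\mathrm{diag}(\zeta,\zeta^k)$, with $\zeta=e^{2\pi i/r}$ and
$\gcd(k,r)=1$. For $k=-1$ the beta integral was proved in \cite{K},
\cite{S-rare}, its $A_n$ version in \cite{KY}, and the univariate Bailey
lemma in \cite{S-rareB}. For $k=1$ the univariate integral and its
star-triangle relation were obtained recently in \cite{CGS}. For general $k$
there is a univariate integral at the lower, hyperbolic, level \cite{SS}.
We know of no elliptic result for other $k$ or for non-abelian $H$, although
the relevant infinite products and their Casimir factors appear in
\cite{MS}, and three-dimensional dualities on Seifert manifolds are tested
in \cite{CKW}.

Here we prove the beta integral and both Bailey lemmas for all $H$ and all
root systems $A_{N-1}$. The proof uses a difference equation in the
parameters, as in \cite{S-short}. The new difficulty is that for non-abelian
$H$ the integration domain has components of different dimensions, and the
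density has poles. We obtain the smaller components as residues at these
poles. The idea that irreducible flat connections are residues of an abelian
integral comes from Lawrence and Rozansky \cite{LR}.

Let $H\subset U(2)$ be a finite group acting freely on $S^3$. Let $g$ be a
diagonalizable matrix which normalizes $H$ and has eigenvalues $p,q$ with
$0<|p|,|q|<1$. Put $G=\langle H,g\rangle$. The quotient
$(\C^2\setminus0)/G$ is a Hopf surface, diffeomorphic to $S^3/H\times S^1$
when $g$ commutes with $H$.

By a representation of $G$ we mean a finite direct sum of finite-dimensional
irreducible ones. Virtual representations form a ring $\cR$ under direct sum
and tensor product, and $A^*$ denotes the dual of $A$. Let $\hG$ be the group
of characters. A number $c\in\C^*$ is identified with the character which is
trivial on $H$ and sends $g$ to $c$. We write $|A|$ for the spectral radius
of $g$ on a representation $A$. Some power of $g$ is central, so on an
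irreducible $A$ all eigenvalues of $g$ have modulus $|A|$. By Clifford
theory, the orbits $\{cA:c\in\C^*\}$ of irreducible representations
correspond, by restriction, to the $g$-orbits of irreducible representations
of $H$.

Let $V=\C^2$ be the defining representation, and put
$$
\kappa=\det V,\qquad C=1-V+\kappa,\qquad
[A]=\det(1-g\,|\,A^H),\qquad \nu(A)=\det(-g\,|\,A^H).
$$
For $A\in\cR$ the product below is meromorphic in $c$. We define the integer
$\chi(A)$ and the nonzero number $\Gamma(A)$ by its leading term at $c=1$:
\begin{equation}\label{gamma}
\prod_{n=0}^\infty\frac{[c^{-1}\kappa A^*S^nV]}{[cA\,S^nV]}
=\frac{\Gamma(A)}{(1-c)^{\chi(A)}}\bigl(1+O(1-c)\bigr).
\end{equation}
Thus $\Gamma(A+B)=\Gamma(A)\Gamma(B)$, which we also write as $\Gamma(A,B)$,
and
$$
\chi(A)=\sum_{n\geq0}\bigl(\dim(A\,S^nV)^G-\dim(\kappa A^*S^nV)^G\bigr).
$$
If all constituents of $A$ have moduli strictly between $|pq|$ and $1$, then
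$\chi(A)=0$ and $\Gamma(A)$ is just the value of the product. For $H=1$ we
get the elliptic gamma function, with
$1/\Gamma(1)=(p;p)_\infty(q;q)_\infty$. For the cyclic group above and
$g=\mathrm{diag}(p,q)$, the character with values $z$ at $g$ and $\zeta^m$
at the generator gives
$$
\Gamma=\prod_{\substack{i,j\geq1\\ i+kj\equiv m\ (r)}}(1-p^iq^j/z)
\prod_{\substack{i,j\geq0\\ i+kj\equiv-m\ (r)}}(1-zp^iq^j)^{-1}.
$$
The definition and the relations $C\sum_nS^nV=1$, $\kappa C^*=C$ yield
\begin{equation}\label{refl}
\Gamma(A,\kappa A^*)=(-1)^{\chi(A)},\qquad \chi(AC)=0,\qquad
\Gamma(AC)=1/\nu(A).
\end{equation}

We next fix a monomial normalization, which plays the role of the Casimir
factor. Write $A\sim B$ if $A-B\in C\cR$. Write $A\approx B$ if $A-B$ lies
in the ideal generated by all $(c-1)(c'-1)$, $c,c'\in\C^*$. Both relations
preserve dimension and determinant and are compatible with duality. Since
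$\nu(cA)=c^{\dim A^H}\nu(A)$, the number $\nu(A)$ depends only on the
$\approx$-class of $A$. By the \emph{parameters} of $A$ we mean numbers
$c\in\C^*$ multiplying its irreducible constituents.

\begin{lemma}\label{norm}
If $X\in\cR$ has dimension $0$ and determinant $1$, then $X\approx xC$ for
some $x\in\cR$. Locally, the parameters of $x$ can be taken holomorphic in
those of $X$.
\end{lemma}

\begin{proof}
The equivariant Thom isomorphism \cite{Se} gives $K^0(S^3/H)=R(H)/(C)$, where
$R(H)$ is the representation ring of $H$. A $K^0$-class on a three-manifold
is determined by its rank and determinant. Hence $X|_H=x_0C$ with
$x_0\in R(H)$. The character of $C$ is nonzero at every $h\neq1$, so $x_0$
is $g$-invariant. Thus $x_0$ lies in the lattice $R_0$ of restrictions from
$G$, and we may assume that $X|_H=0$.

Let $R_1\subset R_0$ be the sublattice of elements of dimension zero, so that
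$R_0=\Z\oplus R_1$. The rule $A|_H\otimes c\mapsto A(c-1)$ is a homomorphism
from the torus $R_0\otimes\C^*$ to $\cR/{\approx}$. Its image contains $X$,
and $X$ comes from $R_1\otimes\C^*$ because $\det X=1$. Multiplication by $C$
on $R_0$ has kernel of rank one, so $CR_0$ has finite index in $R_1$.
Therefore $C:R_0\otimes\C^*\to R_1\otimes\C^*$ is onto and has local
holomorphic sections.
\end{proof}

For $X\approx xC$ and $Y\approx yC$ we set
\begin{equation}\label{eps}
\epsilon(X,Y)=\nu(xY)=\nu(yX),\qquad
\langle X,Y\rangle=\epsilon(X,Y)\,\Gamma(XY).
\end{equation}
Both expressions for $\epsilon$ equal $\nu(xyC)$, so $\epsilon$ does not
depend on the choice of $x$ or $y$. It depends only on the $\approx$-classes
of $X,Y$, and it is holomorphic and nonzero in their parameters. The pairing
$\langle X,Y\rangle$ is symmetric and bimultiplicative. By (\ref{refl}) it
equals $1$ when $X\sim0$, so it depends only on the $\sim$-classes.

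If $g$ commutes with $H$, there is a closed formula. Write
$X=\sum\pm e^{\lambda_j}\rho_j$ with representations $\rho_j$ of $H$ and
$\sum\pm\lambda_j\dim\rho_j=0$. Put
$X(h,\tau)=\sum\pm e^{\tau\lambda_j}\operatorname{tr}\rho_j(h)$, and
similarly for $Y$. For $h\neq1$ we may take
$x(h,\tau)=X(h,\tau)/\det(1-hg^\tau)$ modulo $\tau^2$, whence
\begin{equation}\label{explicit}
\epsilon(X,Y)=e^{\pi if(0)+f'(0)},\qquad
f(\tau)=\frac1{|H|}\sum_{h\neq1}\frac{X(h,\tau)Y(h,\tau)}{\det(1-hg^\tau)}.
\end{equation}

Fix $N\geq2$ and $\delta\in\hG$. Consider tuples $(A_1,\dots,A_m)$ of
irreducible representations, of dimensions $n_j$, with $\sum n_j=N$ and
$\prod\det A_j=\delta$. They form finitely many connected complex manifolds,
which we call \emph{families}. Near a given tuple, its family consists of
$(c_1A_1,\dots,c_mA_m)$ with $\prod c_j^{n_j}=1$, and it carries the form
$$
\omega=\frac1{n_m}\prod_{j<m}\frac{dc_j}{2\pi ic_j}.
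$$
For unitary $\delta$, let $\cU_\delta$ be the set of $N$-dimensional unitary
representations with determinant $\delta$, up to isomorphism. We give it the
measure
$$
\int_{\cU_\delta}F(E)\,dE=\sum_{m=1}^N\frac1{m!}
\int_{|A_1|=\dots=|A_m|=1}F(A_1+\dots+A_m)\,|\omega|.
$$
For abelian $G$ only $m=N$ occurs, and this is a sum of integrals over
$(N-1)$-dimensional tori. In general an irreducible $E$ has mass $1/N$.

\begin{theorem}\label{beta}
Let $\delta$ be unitary, and let $W_1,W_2$ be representations of dimension
$N+1$ with $|W_1|,|W_2|<1$ and $\det W_1\det W_2=\kappa$. Put
$$
d_1=\delta^{-1}\det W_1,\quad d_2=\delta\det W_2,\quad
X=W_1-E-d_1,\quad Y=W_2-E^*-d_2.
$$
Then
\begin{equation}\label{main}
\int_{\cU_\delta}\frac{\Gamma(W_1E^*,W_2E)}{\epsilon(X,Y)\,\Gamma(EE^*-1)}\,dE
=\Gamma(W_1W_2,\,d_1W_1^*,\,d_2W_2^*).
\end{equation}
\end{theorem}

For $H=1$ this is the $A_{N-1}$ elliptic beta integral. We give the proof
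after deriving the Bailey tree. Denote by $\Phi(E)$ the integrand of
(\ref{main}) divided by the right-hand side. It makes sense for virtual
$W_1,W_2,E$ as well. Expanding $XY$ and using $d_1d_2=\kappa$, $\chi(1)=1$
and (\ref{refl}), we find
\begin{equation}\label{Phi}
\Phi(E)=(-1)^{1+\chi(d_2E+d_2W_1+d_1W_2)}\langle X,Y\rangle^{-1}.
\end{equation}
In particular, \emph{$\Phi$ depends only on the $\sim$-classes of $W_1$,
$W_2$ and $E$.}

By Lemma \ref{norm}, each $E\in\cU_\delta$ has a normal form $\tE\in\cR$ with
$E\sim\tE\approx N-1+\delta$. We fix these forms by piecing together finitely
many local choices. Replacing $E$ by $\tE$ inside $\Gamma$ only introduces a
monomial factor, and for $H=1$ we take $\tE=E$. Below,
$\delta_1,\delta_2,\delta_3$ are unitary characters,
$E_i\in\cU_{\delta_i}$ and $o_i=N-1+\delta_i$.

\begin{definition}
Let $t\in\hG$, $|pq|<|t|<1$. Bounded measurable functions $\alpha$ on
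$\cU_{\delta_1}$ and $\beta$ on $\cU_{\delta_2}$ form a \emph{Bailey pair
with respect to $t$} if
$$
\beta(E_2)=\int_{\cU_{\delta_1}}\Gamma(t\tE_2\tE_1^*)\,\alpha(E_1)\,dE_1 .
$$
\end{definition}

\begin{theorem}\label{bailey}
Let $s,t,u,v\in\hG$ have moduli less than $1$ and satisfy $STuv=\kappa$,
where $S=s^N\delta_3/\delta_2$ and $T=t^N\delta_2/\delta_1$. Put
\begin{gather*}
D_1=\Gamma(tu\tE_1^*,\,Tvt^{-1}\tE_1),\qquad
D_2=\frac{\Gamma(u\tE_2^*,\,v\tE_2)}{\Gamma(\tE_2\tE_2^*-1)},\\
D_3=\epsilon_0\,\Gamma(S,\,T,\,uv,\,sv\tE_3,\,Sus^{-1}\tE_3^*),
\end{gather*}
with the constant $\epsilon_0=\epsilon(so_3+u-o_2-Su,\ to_1^*+v-o_2^*-Tv)$.

\emph{(i)} If $\alpha(E_1),\beta(E_2)$ is a Bailey pair with respect to $t$,
then
$$
\alpha'(E_1)=D_1\alpha(E_1),\qquad
\beta'(E_3)=D_3^{-1}\int\Gamma(s\tE_3\tE_2^*)\,D_2\,\beta(E_2)\,dE_2
$$
is a Bailey pair with respect to $st$.

\emph{(ii)} If $\alpha(E_1),\beta(E_3)$ is a Bailey pair with respect to
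$st$, then
$$
\alpha'(E_2)=D_2\int\Gamma(t\tE_2\tE_1^*)\,D_1^{-1}\alpha(E_1)\,dE_1,\qquad
\beta'(E_3)=D_3\beta(E_3)
$$
is a Bailey pair with respect to $s$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{beta} with $E=E_2$, $W_1=sE_3+u$, $W_2=tE_1^*+v$, so that
$d_1=Su$ and $d_2=Tv$. By (\ref{Phi}) we may replace each $E_i$ by $\tE_i$.
Then $\epsilon(X,Y)=\epsilon_0$, and we obtain the star-triangle relation
$$
\int\Gamma(s\tE_3\tE_2^*)\,D_2\,\Gamma(t\tE_2\tE_1^*)\,dE_2
=D_3\,\Gamma(st\tE_3\tE_1^*)\,D_1 .
$$
Integrate it against $\alpha(E_1)$ for (i), and against $D_1^{-1}\alpha(E_1)$
for (ii). The kernels and $D_1^{\pm1},D_2,D_3^{\pm1}$ are bounded, so
Fubini's theorem applies.
\end{proof}

For $H=1$, $N=2$, $\delta_i=1$, parts (i) and (ii) are Theorems 1 and 2 of
\cite{S-tree}, up to constant factors and, in (ii), the exchange of $s$ and
$t$. A root for the tree is
$\alpha(E_1)=\Gamma(t_0\tE_1^*,W_2\tE_1)/\Gamma(\tE_1\tE_1^*-1)$, whose
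partner $\beta$ is evaluated by (\ref{main}) with $W_1=tE_2+t_0$.

As an example, take the Poincar\'e sphere. Here $H$ is the binary icosahedral
group, $g$ is the scalar $q$, $\hG=\C^*$, and
$$
\Gamma(z)=\prod_{n\geq0}\Bigl(\frac{1-q^{n+2}/z}{1-q^nz}\Bigr)^{m_n},\qquad
\sum_{n\geq0} m_nx^n=\frac{1+x^{30}}{(1-x^{12})(1-x^{20})}.
$$
For $N=2$, $\delta=1$, the irreducible $E$ are $V_0=q^{-1}V$,
$S^7V_0-S^5V_0$, and their twists by $-1\in\C^*$. Since $V_0\sim q+q^{-1}$,
they are equivalent to $z+z^{-1}$ with $z=\pm q,\pm q^7$. For $|t_a|<1$ and
$t_1\cdots t_6=q^2$, Theorem \ref{beta} therefore reads
\begin{gather*}
\int_{|z|=1}F(z)\frac{dz}{2\pi iz}+\sum_{z=\pm q,\pm q^7}F(z)
=2\,\Gamma(1)\prod_{1\leq a<b\leq 6}\Gamma(t_at_b),\\
F(z)=\frac{\prod_{a=1}^6\Gamma(t_az,t_a/z)}{\Gamma(z^2,z^{-2})},
\end{gather*}
with the leading coefficients (\ref{gamma}) understood in the finite sum.

\medskip

We now prove Theorem \ref{beta}. We shall first replace the left-hand side by
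an average of integrals over sums of characters, taken along parallel
contours. We then show that this average is constant, and finally that it
equals $\int\Phi\,dE$.

If $G$ is abelian, write $V=L_1+L_2$, and let $f_1,f_2$ be the corresponding
eigenvectors. By (\ref{explicit}), both sides of (\ref{main}) are continuous
in $p,q$ and the parameters. By density we may therefore assume that
$L_1^{e_1}=L_2^{e_2}$ for some positive integers $e_1,e_2$.

If $G$ is not abelian, a central power of $g$ must be scalar. Let $Z$ be the
group of scalars in $G$. Then $G/Z$ is a finite non-cyclic group acting on
$\PP^1=\operatorname{Proj}SV$, where $SV=\bigoplus S^nV$. It has three
special orbits, with stabilizers of orders $e_1,e_2,e_3$. Let $f_i\in SV$
vanish simply on the $i$-th orbit and nowhere else, and let $L_i\in\hG$ be its
character. The forms $f_i^{e_i}$ lie in the pencil of forms defining the free
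orbits, so $L_0=L_i^{e_i}$ does not depend on $i$.

In both cases let $\Lambda\subset\hG$ be generated by all $L_i$, $i\geq1$, and
$\Lambda_i$ by those $L_j$ with $j\neq i$. These groups are discrete and
cocompact. The non-abelian part of the next lemma belongs to the theory of
weighted projective lines \cite{GL}.

\begin{lemma}\label{geom}
\emph{(a)} If $y\in\hG\setminus\Lambda$, then $\chi(y)=0$. If $y\in\Lambda$,
then
$$
\chi(y)+\chi(y^{-1})=2-\#\{i:y\notin\Lambda_i\}.
$$
For non-abelian $G$ one has
$\chi(\prod L_i^{-k_i})=1+\sum\lfloor k_i/e_i\rfloor$.

\emph{(b)} The groups $\hG/\Lambda_i$ and $\hG/\Lambda$ are connected elliptic
curves. The function $\theta_i(y)=\Gamma(L_iy)/\Gamma(y)$ extends
holomorphically from generic $y$ to $\hG$, with simple zeros on $\Lambda_i$
and no others. Moreover $\kappa/L_i\in\Lambda_i$, and $(1-L_i)(1-y)\sim0$ for
$y\in\Lambda_i$.

\emph{(c)} An irreducible $A$ satisfies $A\sim a_1+\dots+a_n$, where the
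characters $a_j$ lie in one coset $\bar A\in\hG/\Lambda$, and
$|a_j|\in|A||q|^{\Z}$.

\emph{(d)} Let $A,B$ be irreducible and $\chi(AB^*)+\chi(BA^*)<0$. Then $G$ is
non-abelian, the sum equals $-1$, and $|A|\neq|B|$. Moreover $A+B\sim A'$ for
a unique irreducible $A'$, and $\bar A=\bar B=\bar A'$.
\end{lemma}

\begin{proof}
In the abelian case $\theta_1(y)=\prod_{j\geq0}[yL_2^j][L_2^{j+1}/y]$, and
similarly for $\theta_2$. Together with $\chi(y^{-1})=-\chi(L_1L_2y)$ this
gives (a). Parts (c) and (d) are then trivial.

Let $G$ be non-abelian. The canonical bundle of $\PP^1$ is
$\kappa\otimes O(-2)$. By Serre duality, if $Z$ acts trivially on
$A\otimes O(n)$, then
\begin{equation}\label{euler}
\chi(A)=\dim H^0(A\otimes O(n))^G-\dim H^1(A\otimes O(n))^G.
\end{equation}
If no such $n$ exists for a character $y$, then $\chi(y)=0$. If it exists,
$y\otimes O(n)$ has an invariant rational section. Its divisor is a
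combination of orbits, so $y=\prod L_i^{-k_i}\in\Lambda$. The invariant
direct image of $y\otimes O(n)$ on $\PP^1/G\cong\PP^1$ has degree
$\sum\lfloor k_i/e_i\rfloor$. Also $y\in\Lambda_i$ exactly when $e_i\mid k_i$.
This proves (a) and determines the divisor of $\theta_i$, whose order at $y$
is $\chi(y)-\chi(L_iy)$.

The rest of (b) is proved in the same way in both cases. Let $G_i$ be the
stabilizer of a zero of $f_i$, and $\lambda$ its character on the fibre of
$O(1)$. Then $\Lambda_i=\{y:y|_{G_i}\in\lambda^{\Z}\}$. Since $H$ acts freely,
$\lambda$ is faithful on $G_i\cap H$. So for any $y$ some $y\lambda^n$ is
trivial on $G_i\cap H$, and is the restriction of some $c\in\C^*$. Thus
$\hG=\C^*\Lambda_i$, which gives connectedness. By (\ref{refl}),
$\theta_i(y)=\theta_i(\kappa/(L_iy))$, so $\kappa/L_i$ is a zero. Finally,
the Koszul complex gives $(1-L_i)(1-L_j)=C\cdot SV/(f_i,f_j)$ for $j\neq i$,
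and the quotient $SV/(f_i,f_j)$ is finite-dimensional.

For (c) and (d), let $G$ again be non-abelian. By the projective bundle
theorem, $K_G(\PP^1)=\cR[\tau]/(1-V\tau+\kappa\tau^2)$ with $\tau=O(-1)$. So
$A\otimes O(n)\mapsto A$ defines a homomorphism $K_G(\PP^1)\to\cR/{\sim}$.
The generic fibre of $(\PP(A)\times\PP^1)/G\to\PP^1/G$ is a Severi--Brauer
variety, which splits by Tsen's theorem. Hence $A\otimes O$ has an invariant
complete flag of subbundles, with quotients $a_j\otimes O(l_j)$. Comparing
the actions of $Z$ gives (c). It also shows that $\bar A$ is determined by
$A|_Z$.

In (d), parts (a) and (c) force $\bar A=\bar B$. If $|A|=|B|$, then
$\chi(AB^*)=\dim\operatorname{Hom}_G(B,A)\geq0$, and likewise for $BA^*$; so
$|A|\neq|B|$. Choose $n$ so that $Z$ acts by a single character on
$(A\otimes O)\oplus(B\otimes O(n))$, and consider the equivariant bundles
with this action of $Z$. By Grothendieck's splitting theorem and averaging
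over $G/Z$, each is a direct sum of bundles $A'\otimes O(n')$ with $A'$
irreducible. These summands have no self-extensions.

Among such bundles in the Grothendieck class of
$(A\otimes O)\oplus(B\otimes O(n))$, take $\mathcal E$ with
$\dim\operatorname{End}_G\mathcal E$ minimal. A non-split extension has fewer
endomorphisms than the direct sum: use left exactness of
$\operatorname{Hom}$, and the fact that the identity of the subbundle does not
extend. Hence $\operatorname{Ext}^1_G(\mathcal E,\mathcal E)=0$, and
(\ref{euler}) gives
$$
1\leq\dim\operatorname{End}_G\mathcal E=2+\chi(AB^*)+\chi(BA^*).
$$
So the sum is $-1$ and $\mathcal E=A'\otimes O(n')$ with $A'$ irreducible. If
$A''\sim A'$ is also irreducible, then $|A''|=|A'|$ and
$\dim\operatorname{Hom}_G(A',A'')=\chi(A''A'^*)=\chi(A'A'^*)=1$.
\end{proof}

We now construct the contours. For the moment $\delta$ need not be unitary and
$|W_1|,|W_2|$ are arbitrary, but $\det W_1\det W_2=\kappa$ is kept. Let
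$\Sigma_{\rm in},\Sigma_{\rm out}\subset\hG/\Lambda$ be the sets of classes
of the constituents of $W_1$ and of $W_2^*$. Call the parameters
\emph{generic} if these sets are disjoint and $\bar\delta$ is not a product
of $N$ elements of one of them, repetitions being allowed. Then no factor on
the right-hand side of (\ref{main}) is at a zero or a pole.

On a family $\cF$, the function $\Phi(A_1+\dots+A_m)$ agrees, outside a
hypersurface, with a meromorphic function $\phi$. Its poles are of three
kinds:
\begin{itemize}
\item \emph{inner}, where some $\bar A_j\in\Sigma_{\rm in}$ and
$|A_j|\leq|W_1|$;
\item \emph{outer}, where some $\bar A_j\in\Sigma_{\rm out}$ and
$|A_j|\geq|W_2|^{-1}$;
\item \emph{fixed}, where a pair $A_i,A_j$ is as in Lemma \ref{geom}(d).
\end{itemize}
At a generic point of a divisor $\bar A_i=\bar A_j$, use the transverse
coordinate $c=c_i/c_j$. Definition (\ref{gamma}) gives
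\begin{equation}\label{local}
\phi=(-1)^{\chi(A_iA_j^*)}(c-1)^{\chi(A_iA_j^*)+\chi(A_jA_i^*)}
\bigl(\Phi(A_1+\dots+A_m)+O(c-1)\bigr).
\end{equation}
For $m=2$ the divisor consists of points, and genericity ensures that the
other gamma factors are regular there. In particular the fixed poles are
simple.

Given $M>0$, call a smooth real function $b$ on $\hG/\Lambda$
\emph{admissible} if, whenever $y_1\cdots y_N=\bar\delta$,
$$
\frac1N\sum_jb(y_j)-b(y_1)\ 
\begin{cases}>M&\text{for }y_1\in\Sigma_{\rm in},\\
<-M&\text{for }y_1\in\Sigma_{\rm out}.\end{cases}
$$
Such functions exist. Take one which attains its minimum exactly on
$\Sigma_{\rm in}$ and its maximum exactly on $\Sigma_{\rm out}$; by
genericity and compactness, a large multiple of it is admissible. Admissible
functions form a convex set, and each remains admissible for nearby
parameters. Define the proper map
$$
\ell:\cF\to\mathbb R^m/\mathbb R(1,\dots,1),\qquad
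\ell_j=\log|A_j|+b(\bar A_j).
$$
We have $\prod\bar A_j^{n_j}=\bar\delta$ and
\begin{equation}\label{height}
\log|A_i|=\frac{\log|\delta|}N+\sum_j\frac{n_j}N(\ell_i-\ell_j)
+\Bigl(\sum_j\frac{n_j}Nb(\bar A_j)-b(\bar A_i)\Bigr).
\end{equation}
So for large $M$ no inner or outer pole lies over a given bounded set. Fixed
poles occur only for non-abelian $G$, and they lie over the \emph{walls}
$\xi_i-\xi_j\in\Z\log|q|$.

For $\xi$ off the walls put
$$
\cT_\xi(\phi)=\int_{\cF}\phi\,\omega\wedge\ell^*\rho .
$$
Here $\rho$ is a smooth top form of integral $1$ supported near $\xi$, and $M$
is large. The sign is chosen so that $b=0$ would give integration against
$|\omega|$ over the torus $\ell^{-1}(\xi)$. The form $\phi\,\omega$ is closed.
By Stokes' theorem $\cT_\xi$ is therefore independent of $\rho$ and $b$, and
locally constant in $\xi$. It is holomorphic in generic parameters.

Let $\xi_\pm$ be points near a point $\xi$ of exactly one wall, with
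$\xi_i-\xi_j$ larger at $\xi_+$. Then
\begin{equation}\label{jump}
\cT_{\xi_+}(\phi)-\cT_{\xi_-}(\phi)=\sum_D\cT_\xi(\Res_D\phi).
\end{equation}
The sum is over the finitely many polar divisors $D$ above this wall, and the
residue is taken in $c$. The functional on $D$ is defined as before, with
$c_i=c_j$ treated as one variable of weight $n_i+n_j$. To see (\ref{jump}),
write $\rho_+-\rho_-=d\rho'$, where $\rho'$ is supported near $\xi$ and has
integral $1$ on the suitably oriented wall. Then apply Stokes' theorem outside
thin tubes around the $D$.

The families with $m=N$ make up
$\cZ_\delta=\{z\in\hG^N:\prod z_j=\delta\}$, and on $\cZ_\delta$ we sum
$\cT_\xi$ over the components. For non-abelian $G$, let $\mu$ be the
convolution, over all $j<k$, of the uniform probability measures on the
segments from $0$ to $\log|L_0|\,(\mathbf e_j-\mathbf e_k)$. Here
$\mathbf e_j$ are the coordinate vectors. Put
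$$
\cM(\psi)=\int\cT_{\xi+\xi'}(\psi)\,d\mu(\xi').
$$
For abelian $G$ put $\cM=\cT_\xi$.

\begin{lemma}\label{mean}
Let $R$ be a meromorphic function on $\cZ_\delta$ which depends only on the
$z_j$ modulo $\Lambda_1$. Suppose that its poles are simple and lie on the
divisors $z_j/z_k\in\Lambda_1$. Then $\cM(R\phi)$ does not depend on $\xi$.
\end{lemma}

\begin{proof}
By (\ref{local}) and Lemma \ref{geom}(a), the order of $R\phi$ along
$z_j/z_k=y\in\Lambda$ is at least $1-\#\{i\geq2:y\notin\Lambda_i\}$. For
abelian $G$ there are thus only inner and outer poles, and we are done. For
non-abelian $G$ the remaining poles are simple and have $y\notin\Lambda_2$,
so (\ref{jump}) applies to $R\phi$.

Let $y=\prod L_i^{-k_i}$ with $e_2\nmid k_2$. The translation
$\tau_n:(z_j,z_k)\mapsto(z_jL_2^n,z_kL_2^{-n})$ preserves $R$, since
$L_2\in\Lambda_1$. It shifts $\ell$ by
$n\log|L_2|\,(\mathbf e_j-\mathbf e_k)$ and replaces $y$ by $yL_2^{2n}$.
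Suppose that $n\equiv k_2\pmod{e_2}$. Then $yL_2^n\in\Lambda_2$, and on the
divisor
$$
z_j+z_k-z_jL_2^n-z_kL_2^{-n}=z_kL_2^{-n}(1-L_2^n)(yL_2^n-1)\sim0.
$$
So $\tau_n$ preserves $\Phi$ there. By Lemma \ref{geom}(a), it preserves
$\chi(y)+\chi(y^{-1})$ and changes the parity of $\chi(y)$. By (\ref{local}),
it reverses the sign of the residue of $R\phi$. If instead
$n\equiv0\pmod{e_2}$, then $\tau_n$ is a composition of two such moves and
preserves the residue.

By (\ref{jump}), the distributional differential of $\xi\mapsto\cT_\xi(R\phi)$
is a locally finite sum of contributions of the divisors $z_j/z_k=y$. Group
them into the classes $\{yL_2^{2n}:n\equiv0\text{ or }k_2\}$. A class
contributes $P-P'$, where $P$ is periodic with period
$\log|L_0|\,(\mathbf e_j-\mathbf e_k)$ and $P'$ is a translate of $P$ in the
same direction. Averaging over a period kills $P-P'$. Hence the convolution
with $\mu$ has differential zero.
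\end{proof}

For generic parameters define $I=\cM(\phi)/N!$, computed on $\cZ_\delta$. It
depends only on $\delta$ and the $\sim$-classes of $W_1,W_2$.

\begin{lemma}\label{diff}
Let $W_1=\sum t_a$ and $W_2=\sum s_a$ be sums of characters. Then $I$ depends
only on the classes of $t_a$, $s_a$, $\delta$ modulo $\Lambda$.
\end{lemma}

\begin{proof}
Put $L=L_1$. We first show invariance under the move $t_1'=Lt_1$,
$s_1'=s_1/L$, $\delta'=L\delta$, which fixes $d_1$ and $d_2$. Let $\sigma$ be
the Weierstrass sigma function of $\hG/\Lambda_1$. In its arguments, letters
denote additive lifts of the corresponding characters.

Let $U=\sum l_ju_j$, with $l_j\in\Z$ and $u_j\in\hG$, have dimension $0$ and
determinant $1$. Choose lifts with $\sum l_ju_j=0$. For generic $x,y\in\hG$,
\begin{equation}\label{hecke}
\langle(x-y)(1-L),U\rangle^{-1}
=\prod_j\Bigl(\frac{\sigma(x+u_j)}{\sigma(y+u_j)}\Bigr)^{l_j}.
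\end{equation}
Indeed, by Lemma \ref{geom}(b) both sides are $\Lambda_1$-periodic in $x$ and
have the same divisor, and both equal $1$ at $x=y$.

Choose lifts so that $d_1=\sum t_a-\sum z_j$ and $d_2=\sum s_a+\sum z_j$.
Since $\kappa/L\in\Lambda_1$, we may use $\eta=d_1+d_2$ as the lift of $L$.
Fix $i$, and let $z'\in\cZ_{\delta'}$ be obtained from $z$ by $z_i'=Lz_i$. In
$\cR$ we have
$$
X'-X=(z_i-t_1)(1-L),\qquad Y'-Y=(s_1'-1/z_i')(1-L).
$$
By (\ref{Phi}),
$\phi'(z')/\phi(z)=\langle X'-X,Y\rangle^{-1}\langle Y'-Y,X'\rangle^{-1}$ for
generic $z$. Apply (\ref{hecke}) with $U=cY$ and with $U=cX'$, and let
$c\to1$. Exactly two sigma factors tend to zero, and they cancel each other.
Using also $\sigma(d_1-z_i')=-\sigma(d_2+z_i)$, we get
\begin{equation}\label{ratio}
\begin{split}
\frac{\phi'(z')}{\phi(z)}=-\frac{\sigma(t_1+d_2)}{\sigma(s_1'+d_1)}
&\prod_{a\geq2}\frac{\sigma(z_i+s_a)\,\sigma(s_1'+t_a)}
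{\sigma(t_1+s_a)\,\sigma(t_a-z_i')}\\
\times&\prod_{j\neq i}\frac{\sigma(t_1-z_j)\,\sigma(z_j-z_i')}
{\sigma(z_i-z_j)\,\sigma(s_1'+z_j)}.
\end{split}
\end{equation}

Put $v=t_1+d_2-s_1$ and
$$
R_i(z)=\frac{\sigma(z_i-v)}{\sigma(t_1-v)}
\prod_{a\geq2}\frac{\sigma(z_i+s_a)}{\sigma(t_1+s_a)}
\prod_{j\neq i}\frac{\sigma(t_1-z_j)}{\sigma(z_i-z_j)}.
$$
Then $-R_i$ is the ratio of the residues at $z_i$ and at $t_1$ of the elliptic
function
$$
x\mapsto\frac{\sigma(x-v)\prod_{a\geq2}\sigma(x+s_a)}
{\sigma(x-t_1)\prod_j\sigma(x-z_j)}.
$$
Hence $\sum_iR_i=1$, and each $R_i$ satisfies the hypothesis of Lemma
\ref{mean}. Define $R_i'$ on $\cZ_{\delta'}$ by the substitution
$(t,s,z,d_2)\to(s',t',-z',d_1)$, so that $v'=s_1'+d_1-t_1'$ and
$\sum_iR_i'=1$. We have
$$
-z_i'-v'=v-z_i,\qquad s_1'-v'=t_1+d_2,\qquad t_1-v=s_1'+d_1.
$$
Therefore (\ref{ratio}) says that $R_i(z)\phi(z)=R_i'(z')\phi'(z')$. The map
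$z\mapsto z'$ only translates $\ell$, so Lemma \ref{mean} gives
$$
\cM(\phi)=\sum_i\cM(R_i\phi)=\sum_i\cM(R_i'\phi')=\cM(\phi').
$$

The same argument applies to any pair $t_a,s_b$ and any $L_i$. Furthermore,
the substitution $z\to Lz$ shows that $I$ is invariant under
$(W_1,W_2,\delta)\to(LW_1,W_2/L,L^N\delta)$. Combining its inverse with the
$N+1$ moves for the pairs $t_a,s_a$ gives the move $\delta\to L\delta$ alone.
Together these moves generate all $\Lambda$-shifts that preserve
$\prod t_as_a=\kappa$.
\end{proof}

From now on $\delta$ is unitary.

\begin{lemma}\label{reduce}
There is a symmetric function $w(A_1,\dots,A_m)$, constant on each family,
independent of $W_1,W_2$ and equal to $1$ for $m=N$, such that
\begin{equation}\label{weighted}
I=\int_{\cU_\delta}w(E)\,\Phi(E)\,dE
\end{equation}
for all generic $W_1,W_2$ with $|W_1|,|W_2|<1$.
\end{lemma}

\begin{proof}
By Lemma \ref{geom}(d), no fixed pole of $\phi$ lies over a neighbourhood of
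$\xi=0$. So $\cT_0(\phi)$ is defined on every family. Join $\xi$ to $0$ by a
path crossing one wall at a time, and apply (\ref{jump}).

On a polar divisor $D$ we have $A_i+A_j\sim A'$. Replacing this pair by $A'$
is a finite covering from $D$ onto a family of $(m-1)$-tuples. It respects
$\omega$, and it respects $\ell$ up to a translation. By (\ref{local}) and
(\ref{Phi}), it carries $\Res_D\phi$ to $\pm\phi$. By induction on $m$,
$\cT_\xi(\phi)$ is $\cT_0(\phi)$ plus a finite linear combination of the
$\cT_0(\phi)$ of families with smaller $m$. The coefficients do not depend on
$W_1,W_2$. They can be averaged against $\mu$ and symmetrized.

Finally, in $\cT_0$ replace $b$ by $\lambda b$ and let $\lambda$ decrease from
$1$ to $0$. By (\ref{height}), over $\xi=0$ we always have $|A_i|\geq1$ if
$\bar A_i\in\Sigma_{\rm in}$, and $|A_i|\leq1$ if
$\bar A_i\in\Sigma_{\rm out}$. Since $|W_1|,|W_2|<1$, no pole is met when
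$\rho$ has small support. So $\cT_0(\phi)$ is the integral over the unitary
tuples.
\end{proof}

Denote the right-hand side of (\ref{weighted}) by $I_w$. It is holomorphic in
the whole domain $|W_1|,|W_2|<1$. We need its behaviour at some boundary
points.

\begin{lemma}\label{boundary}
The function $I_w$ continues holomorphically to a neighbourhood of every
point with $\det W_1\det W_2=\kappa$ and $|W_1|,|W_2|\leq1$ at which one of the
following holds:

\emph{(i)} the unitary constituents all belong to $W_1$ or all to $W_2$, are
pairwise non-isomorphic, and have total dimension at most $N$;

\emph{(ii)} the unitary constituents are one trivial character in $W_1$ and
one in $W_2$.

If in case \emph{(i)} they belong to $W_1$ and their sum is
$E_0\in\cU_\delta$, then the value of $I_w$ at this point is $w(E_0)$.
\end{lemma}

\begin{proof}
Near these points all constituents of $W_1W_2$, $d_1W_1^*$, $d_2W_2^*$ have
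moduli greater than $|pq|$. So the reciprocal of the right-hand side of
(\ref{main}) is holomorphic.

On an orbit $\{cA\}$ use the coordinate $x=c^k$, where $k$ is the order of the
stabilizer of $A$ in $\C^*$. For irreducible $A,B$ we have
$[BA^*]=1-x(B)/x(A)$ if they lie in one orbit, and $[BA^*]=1$ otherwise.

In case (i) we may assume that the nearly unitary constituents $B_a$ belong to
$W_1$. Near the unitary tuples, $\phi$ is a holomorphic function times
$$
\prod_{i\neq j}[A_iA_j^*]\Big/\prod_{a,j}[B_aA_j^*].
$$
Expand in partial fractions, first in each $x(A_j)$, using that the $B_a$ are
distinct. Then expand each resulting product in each $x(B_a)$. The new
denominators are cancelled by the numerator. We obtain a sum of terms
$$
\psi\prod_{j\in J}[B_{a(j)}A_j^*]^{-1},
$$
with $\psi$ holomorphic and $j\mapsto a(j)$ injective. If
$J\neq\{1,\dots,m\}$, move to $|A_j|>1$ for $j\in J$, compensating with a
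variable outside $J$. The integral of such a term is then visibly holomorphic.

If $J=\{1,\dots,m\}$, then $\sum\dim B_a=N$ and $W_1=\sum B_a+t$ for a
character $t$. Put $\Delta=\det(\sum B_a)/\delta=d_1/t$. Move
$A_1,\dots,A_{m-1}$ inward across their poles; this only increases $|A_m|$.
All resulting terms are holomorphic, except the one in which all $m-1$
residues are taken. That term is a finite sum over $A_m=B_{a(m)}/c$ with
$c^{n_m}=\Delta$. It has at most a simple pole, at $c=1$. This pole is
cancelled by the factor $1/\Gamma(\Delta)$ of $1/\Gamma(d_1W_1^*)$, which
proves holomorphy.

At $\sum B_a=E_0\in\cU_\delta$, the zero of that factor kills all other terms.
The $m!$ orderings of the $B_a$ cancel the $1/m!$ in $dE$, and
$(1-\Delta)/(n_m(1-c))\to1$. So the value is $w(E_0)\Phi(E_0)$, with leading
coefficients understood. Here $X=0$, $t=d_1$ and $\Gamma(d_1W_2,d_2W_2^*)=1$.
Therefore $\Phi(E_0)=\Gamma(E_0E_0^*)/\Gamma(E_0E_0^*-1,\,1)=1$.

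In case (ii), let $t,s\in\C^*$ be the two parameters near $1$. Since
$\prod_{i\neq j}[A_iA_j^*]$ has double zeros, partial fractions reduce the
singular terms to $\psi\,(1-t/z_i)^{-1}(1-sz_j)^{-1}$, where
$A_i=z_i$ and $A_j=z_j$ lie in $\C^*$. If $i\neq j$, move $z_i$ outward and
$z_j$ inward. If $i=j$, use
$$
\frac1{(1-t/z)(1-sz)}=\frac1{1-ts}\Bigl(\frac1{1-t/z}+\frac{sz}{1-sz}\Bigr)
$$
and move $z$ separately in the two terms. This is possible because $N\geq2$.
The pole at $ts=1$ is cancelled by $1/\Gamma(ts)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
First let $W_1,W_2$ be sums of characters. By Lemma \ref{diff} and since
$\kappa\in\Lambda$, the function $I$ is holomorphic on the compact connected
manifold
$$
\Bigl\{(\bar t,\bar s)\in(\hG/\Lambda)^{2N+2}:\ \prod\bar t_a\bar s_a=1\Bigr\}
$$
outside the hypersurface of non-generic points. This hypersurface has finitely
many irreducible components. They have the form $\bar t_a\bar s_b=1$, or
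$\prod\bar t_a^{k_a}=\bar\gamma$, or $\prod\bar s_a^{k_a}=\bar\gamma$. Here
the $k_a\geq0$ have greatest common divisor $1$, and at most $N$ of them are
nonzero.

Each component has a point near which $I$ extends holomorphically. For the
first form this follows from Lemmas \ref{reduce} and \ref{boundary}(ii). For
the second, choose $\gamma$ with $|\kappa|<|\gamma|\leq1$. For $k_a>0$ take
distinct $t_a$ of equal modulus with $\prod t_a^{k_a}=\gamma$. The product of
their moduli exceeds $|\kappa|$, so the remaining parameters can be given
moduli less than $1$. This point is interior to the domain of $I_w$, or is
covered by Lemma \ref{boundary}(i). The third form is treated like the second.

A holomorphic function on the complement of a hypersurface, which extends
near one point of each irreducible component, extends everywhere. Indeed, its
negative Laurent coefficients vanish along the smooth part by the identity
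theorem, and Hartogs' theorem deals with the rest. Hence $I$ is holomorphic on
a compact connected manifold, and equals a constant $I_0$.

By Lemma \ref{geom}(c), $I=I_0$ for arbitrary generic representations
$W_1,W_2$ as well. Generic parameters are dense. This is clear for abelian
$G$. Otherwise, give all constituents of $W_1$ the modulus $|q|^\lambda$ with
$\lambda$ irrational, and those of $W_2$ the modulus
$|q|^{2/(N+1)-\lambda}$. Such points are generic because of their moduli, so
none of the countably many excluded relations holds identically. By Lemma
\ref{reduce}, $I_w=I_0$ whenever $|W_1|,|W_2|<1$.

Now let $E_0\in\cU_\delta$ be multiplicity free. Choose characters $t,s_a$ of
moduli less than $1$ with $\delta t\prod s_a=\kappa$. Lemma \ref{boundary} at
$W_1=E_0+t$, $W_2=\sum s_a$ gives $w(E_0)=I_0$. Every family contains such an
$E_0$, so $w$ is identically $I_0$. But $w=1$ for $m=N$. Hence $w=I_0=1$ and
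$\int\Phi\,dE=1$.
\end{proof}

Several questions remain open. We have treated only root systems of type $A$,
and only the evaluation formula that the Bailey tree requires. It would be
interesting to carry Rains' $A_n\leftrightarrow A_m$ and
$BC_n\leftrightarrow BC_m$ transformations \cite{R} and his interpolation
kernel \cite{R-kernel} over to all the groups $G$. The question of uniqueness
of the tree, raised in \cite{S-tree}, is not addressed here.

\end{document}
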